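\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\epi}{\mathcal{E}}
\newcommand{\mono}{\mathcal{M}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\tgt}{{\mathcal{A}_{\mathsf{t}}}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\wrap}{\mathcal{W}}
\newcommand{\rch}{\mathsf{reach}}
\newcommand{\close}{\mathsf{close}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\lcons}{\mathsf{lcons}}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}

\begin{document}

\title{A Short Termination Proof for Learning Generalised Tree Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Termination Proof}
\institute{}
\maketitle

\begin{abstract}
Active automata learning builds a model of a system from the answers to
queries. Van Heerdt, Kapp\'e, Rot, Sammartino, and Silva lifted Angluin's
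\LStar{} algorithm to algebras for a functor, and proved that it terminates
with a correct automaton, which is minimal under natural conditions. We give
a simpler, self-contained proof of this theorem in its full generality. It
rests on one lemma: a hypothesis is correct on every computation that stays
within the target states selected by its table. The lemma yields both progress
and minimality, and no two hypotheses ever need to be compared.
\end{abstract}

\section{Introduction}

Automata learning is the task of reconstructing an unknown automaton by asking
questions about its behaviour. The standard solution for regular languages is
Angluin's \LStar{}~\cite{angluin}. It records answers in a table, repairs the
table until a hypothesis automaton can be read off, and extends the table
whenever a teacher refutes that hypothesis with a counterexample.

Jacobs and Silva~\cite{js} described these ingredients categorically, and
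their description grew into the Categorical Automata Learning Framework,
CALF~\cite{calf}. Van Heerdt, Kapp\'e, Rot, Sammartino, and
Silva~\cite{source} then supplied a complete algorithm for automata that are
algebras for a functor, tree automata among them. Their main result is the
\emph{Termination theorem}: if the target has finitely many subobjects and
quotients, every run ends in a correct hypothesis, which is minimal when the
target is minimal and the row labels come from recursive coalgebras. Its proof
uses eight auxiliary results and some thirty diagrams. Most of this work
serves three purposes:
\begin{enumerate}
\item Showing that a counterexample creates a defect in the table. This is
  done by constructing a homomorphism from the old hypothesis to a supposed
  hypothesis of the extended table.
\item Converting that defect into progress. This is done by transporting
  closedness and consistency between tables that select the same states.
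\item Showing, in two separate arguments, that each kind of repair makes
  progress.
\end{enumerate}
In this paper we eliminate the first two tasks, and reduce the third to the
monotonicity of images and its dual. After fixing the setting
(Section~\ref{sec:prelim}) and the data structures (Section~\ref{sec:calf}),
we give:
\begin{enumerate}
\item An \emph{agreement lemma} about a single hypothesis
  (Section~\ref{sec:counter}). It shows directly that a counterexample visits
  a target state that the table has not selected.
\item A proof of the Termination theorem that examines just one step of a run
  (Section~\ref{sec:alg}). The agreement lemma is reused for minimality.
\end{enumerate}
Section~\ref{sec:related} explains what the argument owes to earlier work, and
Section~\ref{sec:future} lists some further questions. The appendices contain
complete proofs. The only result used without proof is Lambek's lemma.

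\section{Preliminaries}\label{sec:prelim}

Our assumptions and definitions are those of~\cite{source}. Let $\cat{C}$ be a
category with finite products and coproducts, and with a factorisation system
$(\epi,\mono)$ in which members of $\epi$ are epic and members of $\mono$ are
monic. Thus both classes are closed under composition with isomorphisms, and
each morphism $f$ decomposes as $f = f^\triangleleft \circ f^\triangleright$
with $f^\triangleright \in \epi$ and $f^\triangleleft \in \mono$. Moreover,
each square $v \circ e = m \circ u$ with $e \in \epi$ and $m \in \mono$ has a
unique \emph{diagonal} $d$, satisfying $d \circ e = u$ and $m \circ d = v$.

\emph{Subobjects} are morphisms in $\mono$, with $m \le m'$ if
$m = m' \circ k$ for some $k$. \emph{Quotients} are morphisms in $\epi$, with
$e \le e'$ if $e' = k \circ e$ for some $k$; smaller quotients are finer. We
need the following textbook facts (cf.~\cite[Section~14]{ahs}).

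\begin{lemma}[Images]\label{lem:images}
Whenever the expressions are defined, the following hold.
\begin{enumerate}
\item[(a)] If $f$ factors through $m \in \mono$, then $f^\triangleleft \le m$.
\item[(b)] There is a morphism $p$ with
  $p \circ f^\triangleright = (k \circ f)^\triangleright$ and
  $(k \circ f)^\triangleleft \circ p = k \circ f^\triangleleft$.
\item[(c)] If $g^\triangleleft \le f^\triangleleft$, then
  $(k \circ g)^\triangleleft \le (k \circ f)^\triangleleft$. Dually, if
  $f^\triangleright \le g^\triangleright$, then
  $(f \circ k)^\triangleright \le (g \circ k)^\triangleright$.
\item[(d)] If $k \circ f \in \epi$, then $k \in \epi$.
\end{enumerate}
\end{lemma}

\subsection{Automata for a Functor}

Fix objects $I$ and $O$, and an endofunctor $F$ that preserves $\epi$ and has
free algebras. Put $F_I = I + F(-)$. The free $F$-algebra on $I$ is an initial
$F_I$-algebra $\iota \colon F_I TI \to TI$. Lambek's lemma~\cite{lambek} states
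that the structure map of an initial algebra is invertible, so $\iota^{-1}$
exists.

\begin{definition}[Automata~\cite{am}]
An \emph{automaton} $\aut = (Q,\delta,i,o)$ consists of an $F_I$-algebra
$[i,\delta] \colon F_I Q \to Q$ and an output $o \colon Q \to O$.
A \emph{homomorphism} is an $F_I$-algebra morphism that commutes with the
outputs. We write $\rch_\aut \colon TI \to Q$ for the unique $F_I$-algebra
morphism, and call $\lang_\aut = o \circ \rch_\aut$ the \emph{language} of
$\aut$. The automaton is \emph{reachable} if $\rch_\aut \in \epi$. It is
\emph{minimal} if, in addition, it receives a homomorphism from every
reachable automaton with the same language.
\end{definition}

\begin{example}
In $\cat{Set}$, with surjections and injections, the choice
$F = (-) \times A$, $I = 1$, $O = 2$ gives deterministic automata (DAs) over
the alphabet $A$, and $TI \cong A^*$. Polynomial functors give bottom-up tree
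automata, and the finite powerset functor gives automata on unordered trees.
\end{example}

From now on $\tgt = (Q,\delta,i,o)$ is a fixed \emph{target} automaton, and
$q = [i,\delta]$.

\section{Wrappers and hypotheses}\label{sec:calf}

CALF~\cite{calf} models a table by two morphisms, one selecting states of the
target and one classifying them.

\begin{definition}[Wrappers]
A \emph{wrapper} is a pair
$\wrap = (\alpha \colon S \to Q,\ \beta \colon Q \to P)$. Write
$e \colon S \to H$ and $m \colon H \to P$ for the $\epi$-part and the
$\mono$-part of $\beta \circ \alpha$. The wrapper is \emph{closed} if there are
morphisms $i_\wrap$ and $\close$ with
\[
  \beta \circ i = m \circ i_\wrap, \qquad
  \beta \circ \delta \circ F\alpha = m \circ \close,
\]
and \emph{consistent} if there are morphisms $o_\wrap$ and $\cons$ with
\[
  o \circ \alpha = o_\wrap \circ e, \qquad
  \beta \circ \delta \circ F\alpha = \cons \circ Fe.
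\]
If it is both, its \emph{hypothesis} is
$\hyp_\wrap = (H,\delta_\wrap,i_\wrap,o_\wrap)$, where $\delta_\wrap$ is the
diagonal of the square $\cons \circ Fe = m \circ \close$. The hypothesis is
\emph{correct} if $\lang_{\hyp_\wrap} = \lang_\tgt$.
\end{definition}

We abbreviate $h = [i_\wrap,\delta_\wrap]$. By construction,
\begin{equation}\label{eq:hyp}
  m \circ h \circ F_I e = \beta \circ q \circ F_I\alpha,
  \qquad
  o_\wrap \circ e = o \circ \alpha .
\end{equation}
These two equations are all that we use about hypotheses.

\begin{example}
For a DA, take sets of words $S$ and $E$. Let $\alpha$ send a word in $S$ to
the state it reaches, and let $\beta \colon Q \to 2^E$ record which words of
$E$ a state accepts. Then $\beta \circ \alpha$ is Angluin's table with rows $S$
and columns $E$. Its distinct rows form $H$, whereas $\alpha^\triangleleft$ is
the set of target states reached by row labels.
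\end{example}

\section{Counterexamples, seen from the target}\label{sec:counter}

Counterexamples in~\cite{source} are recursive
coalgebras~\cite{osius,taylor}, which play the role of prefix-closed sets of
words.

\begin{definition}[Counterexample]
A coalgebra $\rho \colon R \to F_I R$ is \emph{recursive} if, for each algebra
$x \colon F_I X \to X$, exactly one morphism $x^\rho \colon R \to X$ satisfies
\[
  x^\rho = x \circ F_I x^\rho \circ \rho .
\]
Such a $\rho$ is a \emph{counterexample} for a closed and consistent wrapper
$\wrap$ if $o_\wrap \circ h^\rho \ne o \circ q^\rho$.
\end{definition}

If $g \colon (X,x) \to (Y,y)$ is an algebra morphism, then $g \circ x^\rho$
satisfies the equation defining $y^\rho$, so
\begin{equation}\label{eq:fusion}
  g \circ x^\rho = y^\rho .
\end{equation}

Think of $q^\rho$ as the computation of the target on $\rho$. Our key lemma
says that the hypothesis follows this computation for as long as it stays
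within the image of~$\alpha$.

\begin{lemma}[Agreement]\label{lem:agree}
Let $\wrap = (\alpha,\beta)$ be closed and consistent, and let $\rho$ be
recursive. If $q^\rho$ factors through $\alpha^\triangleleft$, then
\[
  m \circ h^\rho = \beta \circ q^\rho
  \qquad\text{and}\qquad
  o_\wrap \circ h^\rho = o \circ q^\rho .
\]
In particular, $\rho$ is not a counterexample for $\wrap$.
\end{lemma}

Note that $\rho$ need not be among the row labels. Only the target states that
it visits matter.

\begin{example}
Consider the language $\{a^n \mid n \ne 1\}$, also used in~\cite{source}. Its
minimal DA has states $0,1,2$, reached by $\varepsilon$, $a$, $aa$. The table
with $S = \{\varepsilon,a\}$ and $E = \{\varepsilon\}$ selects the states $0$
and $1$, and its hypothesis accepts the words of even length. By the lemma,
every misclassified word visits state $2$, as $aaa$ does. Adding the prefixes
of $aaa$ to $S$ leaves $H$ unchanged, but it enlarges $\alpha^\triangleleft$ at
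once.
\end{example}

\section{The Learning Algorithm}\label{sec:alg}

The algorithm of~\cite{source} repairs a wrapper by passing to any extension
that removes its current defects, possibly creating new ones.

\begin{definition}[Local closedness and consistency]\label{def:local}
Let $(\alpha,\beta)$ be a wrapper. A wrapper $(\alpha',\beta)$ is
\emph{locally closed} w.r.t.\ $\alpha$ if
$\alpha^\triangleleft \le \alpha'^\triangleleft$ and both $\beta \circ i$ and
$\beta \circ \delta \circ F\alpha$ factor through
$m' = (\beta \circ \alpha')^\triangleleft$.
A wrapper $(\alpha,\beta')$ is \emph{locally consistent} w.r.t.\ $\beta$ if
$\beta'^\triangleright \le \beta^\triangleright$ and, for
$e' = (\beta' \circ \alpha)^\triangleright$, there are morphisms $o'$ and
$\lcons$ with
\[
  o \circ \alpha = o' \circ e', \qquad
  \beta \circ \delta \circ F\alpha = \lcons \circ Fe'.
\]
\end{definition}

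Executions of the algorithm are described by runs.

\begin{definition}[Run]\label{def:run}
A \emph{run} is an infinite sequence of wrappers
$\wrap_n = (\alpha_n,\beta_n)$ that starts from $\alpha_0 \colon 0 \to Q$ and
$\beta_0 \colon Q \to 1$ and obeys the following rules.
\begin{enumerate}
\item If $\wrap_n$ is not closed, then $\beta_{n+1} = \beta_n$ and
  $\wrap_{n+1}$ is locally closed w.r.t.\ $\alpha_n$.
\item If $\wrap_n$ is closed and inconsistent, then $\alpha_{n+1} = \alpha_n$
  and $\wrap_{n+1}$ is locally consistent w.r.t.\ $\beta_n$.
\item If $\wrap_n$ is closed and consistent and has a counterexample, then
  $\beta_{n+1} = \beta_n$ and
  $\alpha_{n+1}^\triangleleft = [\alpha_n,q^\rho]^\triangleleft$ for some
  counterexample $\rho$.
\item If $\wrap_n$ is closed and consistent and has no counterexample, then
  $\wrap_{n+1} = \wrap_n$.
\end{enumerate}
\end{definition}

Rule~4 represents halting: the teacher accepts $\hyp_{\wrap_n}$, which is then
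the \emph{final hypothesis}.

\paragraph*{Termination.}
Along a run, $\alpha_n^\triangleleft$ can only grow and
$\beta_n^\triangleright$ can only become finer. Call step $n$
\emph{stationary} if neither changes, that is, if
\[
  \alpha_{n+1}^\triangleleft \le \alpha_n^\triangleleft
  \qquad\text{and}\qquad
  \beta_n^\triangleright \le \beta_{n+1}^\triangleright .
\]
A single such step is enough to stop the algorithm.

\begin{proposition}[Stationary steps]\label{prop:stationary}
If step $n$ of a run is stationary, then $\wrap_n$ is closed and consistent and
has no counterexample.
\end{proposition}

Finiteness forces a stationary step, and we obtain the theorem
of~\cite{source}.

\begin{theorem}[Termination]\label{thm:main}
Suppose that $Q$ has finitely many subobjects and finitely many quotients, up
to isomorphism. Then every run has an index $n$ with the following properties.
\begin{enumerate}
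\item[(i)] The wrapper $\wrap_n$ is closed and consistent, its hypothesis is
  correct, and the run is constant from $n$ on.
\item[(ii)] If $\tgt$ is minimal and $\alpha_n = q^\rho$ for some recursive
  $\rho$, then $\hyp_{\wrap_n}$ is isomorphic to $\tgt$, and hence minimal.
\end{enumerate}
\end{theorem}

The statement in~\cite{source} asks in (ii) that every $\alpha_k$ have the form
$q^{\rho_k}$ with $\rho_k$ recursive, which includes our condition on
$\alpha_n$.

\section{Related work}\label{sec:related}

The closest work is that of Van Heerdt et al.~\cite{source}, which contains
the only earlier proof of Theorem~\ref{thm:main} in this generality that we
know of. Besides the theorem and its definitions, we take from it the idea of
measuring progress by $\alpha^\triangleleft$ and $\beta^\triangleright$, and
the last part of the minimality argument, in which the homomorphism to the
target is shown to be invertible.

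The ingredients of Lemma~\ref{lem:agree} also occur there, though in separate
proofs. The uniqueness argument for recursive coalgebras appears twice, for
$q^\rho$ equal to $\alpha$ and for $q^\rho$ a coproduct component of $\alpha$.
It is an abstract form of Angluin's induction showing that a hypothesis agrees
with its own table~\cite{angluin}. Equations~\eqref{eq:image} below appear
inside the proof that closedness and consistency transfer between wrappers
with isomorphic images. Our contribution is to run the uniqueness argument
directly on these equations, for the current hypothesis. This removes the need
for that transfer lemma, for the theorem on resolving counterexamples with its
homomorphism between hypotheses, and for a separate calculation establishing
reachability.

Other categorical learning algorithms come with termination proofs based on
similar finiteness conditions. Barlocco, Kupke, and Rot~\cite{bkr} learn
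coalgebras by means of modal logic, and use recursive coalgebras to describe
subformula-closed collections of tests. Urbat and Schr\"oder~\cite{us} use
chain conditions on subobjects and quotients, but their algorithm requires $F$
to have a right adjoint, which fails for $FX = X \times X$ on $\cat{Set}$.
Colcombet, Petri\c{s}an, and Stabile~\cite{cps} treat word automata as
functors, and obtain progress by comparing the hypotheses before and after a
counterexample. These results concern different algorithms, and we use none of
them.

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:main}(ii) assumes that the final row labels come from a
recursive coalgebra. We have not determined whether, in an arbitrary category,
the finiteness of $Q$ makes this assumption redundant.

Another direction is mechanisation. The classical \LStar{} algorithm has
recently been verified in Lean~\cite{lean}. Since our proof consists of a few
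equational steps, it may be a convenient basis for verifying the abstract
algorithm as well.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:images}]
(a) If $f = m \circ u$, take the diagonal of
$f^\triangleleft \circ f^\triangleright = m \circ u$.

(b) Take the diagonal of
$(k \circ f^\triangleleft) \circ f^\triangleright
 = (k \circ f)^\triangleleft \circ (k \circ f)^\triangleright$.

(c) Write $g = f^\triangleleft \circ u$. By (b),
$k \circ g = (k \circ f)^\triangleleft \circ p \circ u$, so (a) applies. The
second claim is the first one for the factorisation system $(\mono,\epi)$ on
$\cat{C}^{\mathrm{op}}$.

(d) The diagonal of
$\id \circ (k \circ f) = k^\triangleleft \circ (k^\triangleright \circ f)$ is a
right inverse of the mono $k^\triangleleft$, which is therefore an isomorphism.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:counter}}

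\begin{proof}[of Lemma~\ref{lem:agree}]
Lemma~\ref{lem:images}(b) gives $p$ with $p \circ \alpha^\triangleright = e$
and $m \circ p = \beta \circ \alpha^\triangleleft$; for DAs, $p$ sends a
selected state to its row. Both $\alpha^\triangleright$ and
$F_I\alpha^\triangleright = \id_I + F\alpha^\triangleright$ are epic, since $F$
preserves $\epi$. Cancelling them in~\eqref{eq:hyp} leaves
\begin{equation}\label{eq:image}
  m \circ h \circ F_I p = \beta \circ q \circ F_I\alpha^\triangleleft,
  \qquad
  o_\wrap \circ p = o \circ \alpha^\triangleleft .
\end{equation}
Write $q^\rho = \alpha^\triangleleft \circ u$. Then
\[
  m \circ h \circ F_I(p \circ u) \circ \rho
  \;=\; \beta \circ q \circ F_I q^\rho \circ \rho
  \;=\; \beta \circ q^\rho
  \;=\; m \circ p \circ u .
\]
As $m$ is monic, $p \circ u$ satisfies the equation defining $h^\rho$, so
$h^\rho = p \circ u$. Hence $m \circ h^\rho = \beta \circ q^\rho$ and
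$o_\wrap \circ h^\rho = o \circ \alpha^\triangleleft \circ u = o \circ q^\rho$.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:alg}}

\begin{proof}[of Proposition~\ref{prop:stationary}]
Write $\wrap_n = (\alpha,\beta)$ and $\wrap_{n+1} = (\alpha',\beta')$, so that
$\alpha'^\triangleleft \le \alpha^\triangleleft$ and
$\beta^\triangleright \le \beta'^\triangleright$. In the notation of
Definition~\ref{def:local}, we show that each of rules 1--3 would contradict
its own premise.
\begin{enumerate}
\item By Lemma~\ref{lem:images}(c), $m' \le m$. The morphisms $\beta \circ i$
  and $\beta \circ \delta \circ F\alpha$ factor through $m'$, hence through
  $m$. So $\wrap_n$ is closed.
\item By Lemma~\ref{lem:images}(c), $e' = k \circ e$ for some $k$. Then
  $o \circ \alpha = (o' \circ k) \circ e$ and
  $\beta \circ \delta \circ F\alpha = (\lcons \circ Fk) \circ Fe$. So $\wrap_n$
  is consistent.
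\item The morphism $q^\rho$ factors through
  $[\alpha,q^\rho]^\triangleleft = \alpha'^\triangleleft$, hence through
  $\alpha^\triangleleft$. By Lemma~\ref{lem:agree}, $\rho$ is not a
  counterexample.
\end{enumerate}
Thus rule 4 applies.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
(i) For all $k$ we have $\alpha_k^\triangleleft \le \alpha_{k+1}^\triangleleft$
and $\beta_{k+1}^\triangleright \le \beta_k^\triangleright$. For rules 1, 2 and
4 this holds by definition. For rule 3 it follows from
Lemma~\ref{lem:images}(a), because $\alpha_k$ factors through
$[\alpha_k,q^\rho]^\triangleleft$. By finiteness, each of these two monotone
sequences has only finitely many strict steps, so some step $n$ is stationary.
By Proposition~\ref{prop:stationary}, $\wrap = \wrap_n$ is closed and
consistent and has no counterexample, and by rule 4 the run is constant from
$n$ on. Write $\wrap = (\alpha,\beta)$ and $\hyp = \hyp_\wrap$.

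The equation $f = x \circ F_I f \circ \iota^{-1}$ says that $f$ is an algebra
morphism out of $(TI,\iota)$. So $\iota^{-1}$ is recursive, with
$h^{\iota^{-1}} = \rch_\hyp$ and $q^{\iota^{-1}} = \rch_\tgt$. Since it is not
a counterexample, $\lang_\hyp = \lang_\tgt$.

(ii) Lemma~\ref{lem:agree} applies to $q^\rho = \alpha$ and gives
$m \circ h^\rho = \beta \circ \alpha = m \circ e$. Together
with~\eqref{eq:fusion}, this yields
$e = h^\rho = \rch_\hyp \circ \iota^\rho$, so $\hyp$ is reachable by
Lemma~\ref{lem:images}(d). Minimality of $\tgt$ now provides a homomorphism
$g \colon \hyp \to \tgt$. As $g \circ \rch_\hyp = \rch_\tgt \in \epi$, we have
$g \in \epi$, again by Lemma~\ref{lem:images}(d).

By~\eqref{eq:fusion}, $g \circ e = g \circ h^\rho = q^\rho = \alpha$. Hence
$\beta \circ g \circ e = m \circ e$, and so $\beta \circ g = m \circ \id_H$.
The diagonal of this square is a left inverse of the epi $g$, which is
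therefore an isomorphism. The inverse of a homomorphism is a homomorphism, so
$\hyp$ is isomorphic to $\tgt$ as an automaton, and is minimal.
\qed
\end{proof}

\end{document}
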